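\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Secant varieties of $\PP^1\times\cdots\times\PP^1$]
{A short proof that $\PP^1\times\cdots\times\PP^1$ ($n$ factors) is not
defective for $n\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Catalisano, Geramita and Gimigliano showed that, among all the secant varieties
of the Segre varieties $V_n=(\PP^1)^n$, only $\sigma_3(V_4)$ is defective. We
give a short and self-contained proof, valid in every characteristic. One
explicit limit of tangent spaces reduces the step from $n-2$ to $n$ to
balancing four integers.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

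Finding the varieties whose higher secant varieties are smaller than a
parameter count predicts is a classical problem of projective geometry. For the
Veronese varieties it was solved by Alexander and Hirschowitz \cite{AH95}. For
the Segre varieties it asks for the number of parameters on which the tensors
of a given rank depend, and so it also arises in complexity theory \cite{BCS}
and in statistics. It has been studied by means of fat points \cite{CGG02},
induction on the format \cite{AOP}, initial ideals \cite{SS} and tropical
geometry \cite{Dr}.

Our subject is the Segre embedding $V_n\subset\PP^N$, $N=2^n-1$, of the product
of $n$ projective lines. The expected dimension of its $s$-th secant variety
$\sigma_s(V_n)$ is $\min\{N,\,s(n+1)-1\}$, and the decisive values of $s$ are
\[
\left\lfloor \frac{2^n}{n+1}\right\rfloor \qquad\text{and}\qquad
\left\lceil \frac{2^n}{n+1}\right\rceil .
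\]
The earlier work closest to ours is the following.

\begin{itemize}
\item[$a)$] Catalisano, Geramita and Gimigliano settled the case in which $n+1$
is a power of $2$ in \cite{CGG02}, and the even one of the two decisive values
in \cite{CGG05}. Draisma \cite{Dr} treated $V_6$ tropically.

\item[$b)$] The odd value, and so the whole problem, was settled by the same
three authors in \cite{CGG11}. They pass to fat points in $\PP^n$, specialize,
and enlarge the resulting scheme by linear spaces in its base locus. The residue
and the trace then form two new families of schemes. Each family needs its own
induction, with many numerical verifications, and one initial case is checked by
computer.

\item[$c)$] We know of no other complete proof. The classification of Laface
and Postinghel \cite{LP} for all multidegrees uses \cite{CGG11} as the base of
its induction. Ballico's theorem on products $Y\times\PP^1$ \cite[Theorem 2]{Ba}
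requires degree at least two on the line. The splitting arguments of
\cite[\S5]{AOP} and \cite[\S4]{ABGO}, and the general bounds of \cite{TBC},
leave out values of $s$ near $2^n/(n+1)$.
\end{itemize}

We give a new proof of the theorem of \cite{CGG11} (Theorem \ref{mainTHM}
below):

\medskip\noindent
{\it For $n\geq3$ and $s\geq 1$ the variety $\sigma_s(V_n)$ has the expected
dimension, with the single exception $\dim\sigma_3(V_4)=13$.}

\medskip\noindent
In particular, a generic tensor in $(\mathbb{C}^2)^{\otimes n}$ has rank
$\lceil 2^n/(n+1)\rceil$.

\medskip
Here is the strategy. Write $V_n=\PP^1\times\PP^1\times V_{n-2}$, so that the
ambient vector space is the sum of four copies of that of $V_{n-2}$, one for
each vertex of a square. At a point lying over a vertex, the tangent space to
$V_n$ consists of a tangent space to $V_{n-2}$ at that vertex and of one point of
$V_{n-2}$ at each of the two adjacent vertices. If $4$ divides $s$, we put
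$s/4$ points over each vertex and conclude by induction. Otherwise the four
vertices receive unequal numbers of conditions.

To correct this, we let the quadric $\PP^1\times\PP^1$ degenerate to two planes
while a point slides towards a vertex along one of the rulings. In the limit,
one of its two simple conditions has moved from an adjacent vertex to the
opposite one. Conditions can thus be moved \emph{one at a time}, until the four
vertices are balanced. Each vertex still carries only generic tangent spaces and
generic points of $V_{n-2}$, so the theorem itself is the only induction
hypothesis. There are no auxiliary families of schemes, and the initial cases
follow by hand from the same limit.

The ingredients have well-known ancestors. Placing points over the vertices is
the splitting method of \cite{BCS} and \cite{AOP}, and it underlies the rook
coverings of \cite{CGG02}. Degenerating by weights on the coordinates is the
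method of \cite{SS} and \cite{Dr}. Letting points move at a prescribed speed is
in the spirit of the differential Horace method \cite{AH00}, and a
redistribution of conditions, by other means, is also the key step of
\cite{CGG11}. What we add is Lemma \ref{starlemma}, in which only a few factors
are degenerated and the others stay generic, and the observation that two
factors give enough freedom to balance exactly.

\section{Preliminaries, Notation}\label{prelims}

The ground field $\kappa$ is algebraically closed, of any characteristic. Let
$W$ be a vector space of dimension $M$, and let $Y\subset\PP(W)$ be a smooth,
irreducible, non-degenerate projective variety of dimension $m$. Write
$\widehat Y\subset W\setminus\{0\}$ for the cone over $Y$, and $T_y\subset W$
for the tangent space to $\widehat Y$ at $y$. It has dimension $m+1$ and
contains $y$.

\begin{defn}
The \emph{$s$-th secant variety} $\sigma_s(Y)$ is the closure of the union of
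the spans of $s$ points of $Y$. We set
\[
\tau_Y(s)=\max\{\dim (T_{y_1}+\cdots+T_{y_s}) \ :\ y_1,\dots,y_s\in\widehat Y\}.
\]
The maximum is attained at generic points. We say that $\tau_Y(s)$ is \emph{as
expected} if it equals $\min\{M,\,s(m+1)\}$.
\end{defn}

Only the easy half of Terracini's Lemma will be needed.

\begin{prop}\label{Terracini}
$\tau_Y(s)\ \leq\ \dim\sigma_s(Y)+1\ \leq\ \min\{M,\,s(m+1)\}$.
\end{prop}

\begin{proof}
The image of the addition map $\widehat Y^s\to W$ is dense in the cone over
$\sigma_s(Y)$, which gives the second inequality. The differential of this map
at $(y_1,\dots,y_s)$ has image $\sum T_{y_i}$, and its generic rank is at most
the dimension of the image of the map. This gives the first.
\end{proof}

We also use two standard remarks.

\begin{lem}\label{standard}
{\rm (i)} If $\tau_Y(s)=s(m+1)$, then $\tau_Y(s')$ is as expected for all
$s'\leq s$. If $\tau_Y(s)=M$, then $\tau_Y(s')$ is as expected for all
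$s'\geq s$.

{\rm (ii)} The tangent spaces at $d$ generic points of $\widehat Y$, together
with $l$ further generic points of $\widehat Y$, span a space of dimension
$\min\{M,\,\tau_Y(d)+l\}$.
\end{lem}

\begin{proof}
(i) Part of an independent family of subspaces is independent, and a family
containing a spanning family spans. (ii) Since $Y$ is irreducible and
non-degenerate, a generic point of $\widehat Y$ lies outside any given proper
subspace of $W$.
\end{proof}

\noindent{\bf Notation:} Let $e_0,e_1$ be a basis of $\kappa^2$. The space
$E=(\kappa^2)^{\otimes k}$ has the basis $e_v=e_{v_1}\otimes\cdots\otimes
e_{v_k}$, indexed by the vertices $v$ of the cube $\{0,1\}^k$. We write $v^i$
for the vertex obtained from $v$ by changing the $i$-th coordinate, and $v^{ij}$
for $(v^i)^j$. The cone over the Segre product $V_k\times Y$ lies in
\[
E\otimes W=\bigoplus_v\, e_v\otimes W ,
\]
and by the Leibniz rule its tangent space at $p\otimes y$ is
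\begin{equation}\label{leibniz}
T_{p\otimes y}=p\otimes T_y+T_p\otimes y .
\end{equation}

\section{Lemmata on limits of tangent spaces}\label{lemmata}

Fix a function $h:\{0,1\}^k\to\ZZ$, called the \emph{height}. For $i\neq j$ put
\[
\delta_{ij}(v)=h(v)+h(v^{ij})-h(v^i)-h(v^j).
\]

\begin{defn}
The \emph{straight star} with \emph{centre} $v$ has the \emph{leaves}
$v^1,\dots,v^k$. The star with centre $v$ \emph{bent in direction $j$} is
obtained from it by replacing the leaf $v^i$ with $v^{ij}$, for every $i\neq j$
such that $\delta_{ij}(v)<0$. In both cases the centre and the leaves are $k+1$
distinct vertices.

Consider a list of $s$ stars, straight or bent, with repetitions allowed. If the
vertex $v$ is the centre of $d_v$ of them and a leaf of $l_v$ of them, its
\emph{load} is
\[
L_v=(m+1)d_v+l_v .
\]
The sum of all the loads is $s(m+k+1)$.
\end{defn}

The next lemma contains all the geometry of the induction.

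\begin{lem}[Star Lemma]\label{starlemma}
Suppose that $\tau_Y(d)$ is as expected for every $d$, and let $X=V_k\times Y$.
For any height and any list of $s$ stars,
\[
\tau_X(s)\ \geq\ \sum_v\min\{M,L_v\}.
\]
In particular, $\tau_X(s)$ is as expected if the loads are all $\leq M$ or all
$\geq M$.
\end{lem}

\begin{proof}
For $\eps\in\kappa\setminus\{0\}$ let $g_\eps$ be the linear automorphism of
$E\otimes W$ which multiplies each summand $e_u\otimes W$ by $\eps^{2h(u)}$. To
a star $S$ with centre $v$ and a point $y\in\widehat Y$ we attach the space
\[
A(S,y)=e_v\otimes T_y+\langle\, e_u\otimes y \ :\ u \text{ a leaf of } S\,\rangle .
\]
We claim that there are vectors, depending polynomially on $\eps$, which span
$A(S,y)$ for $\eps=0$, and which for each $\eps\neq0$ span the image under
$g_\eps$ of a tangent space to $\widehat X$.

If $S$ is straight, then $A(S,y)=T_{e_v\otimes y}=g_\eps(T_{e_v\otimes y})$ by
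(\ref{leibniz}), and constant vectors will do. If $S$ is bent in direction $j$,
take
\[
p=e_v+a\,e_{v^j},\qquad a=\eps^{\,1+2h(v)-2h(v^j)} .
\]
This tensor is decomposable, since $v$ and $v^j$ differ in only one coordinate.
Varying one factor at a time, we see that $T_p$ is spanned by $p$, $e_{v^j}$ and
the vectors $e_{v^i}+a\,e_{v^{ij}}$, $i\neq j$. Apply $g_\eps$ to
(\ref{leibniz}) and divide each generator by a power of $\eps$. We find that
$g_\eps(T_{p\otimes y})$ is spanned by
\[
(e_v+\eps\, e_{v^j})\otimes w,\qquad e_{v^j}\otimes y,\qquad
\bigl(e_{v^i}+\eps^{\,1+2\delta_{ij}(v)}e_{v^{ij}}\bigr)\otimes y\quad(i\neq j),
\]
where $w$ runs through a basis of $T_y$. If $\delta_{ij}(v)\geq0$, the last
vector is polynomial in $\eps$, with value $e_{v^i}\otimes y$ at $0$. If
$\delta_{ij}(v)<0$, we multiply it by $\eps^{-1-2\delta_{ij}(v)}$; it becomes
polynomial, with value $e_{v^{ij}}\otimes y$ at $0$. This proves the claim.

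Now let $S_1,\dots,S_s$ be the given stars, choose generic points
$y_1,\dots,y_s\in\widehat Y$, and collect the vectors for all the pairs
$(S_\alpha,y_\alpha)$ in one matrix. The automorphism $g_\eps$ is the same for
all the stars, so this matrix has rank at most $\tau_X(s)$ for every
$\eps\neq0$. Its minors are polynomials in $\eps$, so the same bound holds for
$\eps=0$:
\[
\tau_X(s)\ \geq\ \dim\sum_\alpha A(S_\alpha,y_\alpha).
\]
The space on the right is a direct sum $\bigoplus_v e_v\otimes W_v$. Here $W_v$
is spanned by the $T_{y_\alpha}$ for which $v$ is the centre of $S_\alpha$, and
by the $y_\alpha$ for which $v$ is a leaf of $S_\alpha$. For a fixed $v$ no
index $\alpha$ occurs twice, so these are $d_v$ generic tangent spaces and $l_v$
further generic points. By Lemma \ref{standard}(ii) and the hypothesis on $Y$,
$\dim W_v=\min\{M,L_v\}$, and the inequality follows.

If the loads are all $\leq M$, or all $\geq M$, the bound equals $s(m+k+1)$, or
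$2^kM$, respectively. This gives the last assertion.
\end{proof}

\medskip
On the square ($k=2$) we always list the vertices in the order $00,11,01,10$,
and we use the height which is $1$ at $00$ and $0$ elsewhere. For straight stars
\[
l_{00}=l_{11}=d_{01}+d_{10},\qquad l_{01}=l_{10}=d_{00}+d_{11}.
\]
Since $\delta_{12}(01)=\delta_{12}(10)=-1$, bending in one direction or the
other gives the following rule.

\begin{itemize}
\item[$(*)$] {\it Each star with centre $10$ can move one unit of load to $01$,
and each star with centre $01$ can move one unit of load to $10$. The unit is
taken from $00$ or from $11$, as we choose.}
\end{itemize}

\begin{lem}[Balancing Lemma]\label{balancing}
Let $m\geq5$, $t\geq\lfloor(5m-1)/4\rfloor$ and $r\in\{1,2,3\}$. There is a list
of $4t+r$ stars in the square for which any two loads differ by at most $1$.
\end{lem}

\begin{proof}
Begin with straight stars, distributed as in the table. The four loads are
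$(m+3)t+a_i$, $i=1,\dots,4$.
\[
\begin{array}{c|c|c}
r & (d_{00},d_{11},d_{01},d_{10}) & (a_1,a_2,a_3,a_4)\\ \hline
1 & (t+1,\ t+1,\ t,\ t-1) & (m,\ m,\ 2,\ 1-m)\\
2 & (t+1,\ t+1,\ t,\ t)   & (m+1,\ m+1,\ 2,\ 2)\\
3 & (t+2,\ t+1,\ t,\ t)   & (2m+2,\ m+1,\ 3,\ 3)
\end{array}
\]
The mean of the $a_i$ is $\mu=r(m+3)/4$, and since $m\geq5$ we have
$a_1,a_2\geq\mu\geq a_3,a_4$ in each row. Choose
$b_1,\dots,b_4\in\{\lfloor\mu\rfloor,\lceil\mu\rceil\}$ with sum $4\mu$ and with
$b_4=\lfloor\mu\rfloor$. As the $a_i$ are integers, the surpluses $a_1-b_1$,
$a_2-b_2$ and the deficits $b_3-a_3$, $b_4-a_4$ are non-negative, and the total
surplus equals the total deficit. So $(*)$ allows us to change each $a_i$ into
$b_i$, provided that
\[
b_3-a_3\leq d_{10}\qquad\text{and}\qquad b_4-a_4\leq d_{01}.
\]
We have $b_i\leq a_2\leq m+1$. Hence, whenever $a_i\geq2$,
\[
b_i-a_i\leq m-1\leq t-1\leq d_{10}\leq d_{01}.
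\]
This leaves only $r=1$, $i=4$, where
\[
b_4-a_4=\left\lfloor\frac{m+3}{4}\right\rfloor+m-1
=\left\lfloor\frac{5m-1}{4}\right\rfloor\leq t=d_{01}. \qedhere
\]
\end{proof}

For example, for $\sigma_{29}(V_8)$ we have $m=6$, $t=7$, $r=1$. Bending the
seven stars with centre $01$ turns the loads $(69,69,65,58)$ into
$(66,65,65,65)$, all of which exceed $M=64$.

\begin{lem}[Induction Lemma]\label{induction}
Suppose that $m\geq5$ and that $\tau_Y(d)$ is as expected for every $d$. Let
$X=\PP^1\times\PP^1\times Y$ and $t=\lfloor M/(m+3)\rfloor$. If $m+3$ divides
$M$, or if $t\geq\lfloor(5m-1)/4\rfloor$, then $\tau_X(s)$ is as expected for
every $s$.
\end{lem}

\begin{proof}
With $d$ straight stars at each vertex of the square, all the loads equal
$(m+3)d$. Taking $d=t$ and $d=t+1$ in the Star Lemma, we get
\[
\tau_X(4t)=4t(m+3),\qquad \tau_X(4t+4)=4M .
\]
If $m+3$ divides $M$, then $\tau_X(4t)=4M$ as well, and Lemma \ref{standard}(i)
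covers every $s$. Otherwise it covers every $s$ except $4t+1$, $4t+2$, $4t+3$.
For these the Balancing Lemma gives loads which differ by at most $1$. Such
integers are all $\leq M$ or all $\geq M$, and the Star Lemma applies.
\end{proof}

\section{The main theorem}\label{mainresult}

\begin{thm}[Catalisano, Geramita, Gimigliano]\label{mainTHM}
Let $n\geq3$ and $s\geq1$. If $(n,s)\neq(4,3)$, then
\[
\dim\sigma_s(V_n)=\min\{2^n-1,\ s(n+1)-1\}.
\]
In the remaining case, $\dim\sigma_3(V_4)=13$.
\end{thm}

By Proposition \ref{Terracini} it is enough to prove the following.

\begin{thm}\label{mainTHM2}
{\rm (i)} If $n\geq 3$ and $(n,s)\neq(4,3)$, then $\tau_{V_n}(s)$ is as
expected.

{\rm (ii)} $\tau_{V_4}(3)\geq14$ and $\dim\sigma_3(V_4)\leq13$.
\end{thm}

\begin{proof}
We use Lemma \ref{standard}(i) without further mention.

For $n=3$, the tangent spaces at $e_{000}$ and $e_{111}$ are
\[
\langle e_{000},e_{100},e_{010},e_{001}\rangle\qquad\text{and}\qquad
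\langle e_{111},e_{011},e_{101},e_{110}\rangle .
\]
So $\tau_{V_3}(2)=8$, and (i) holds. For $n=4,5,6$ we apply the Star Lemma with
$Y=V_3$ and $k=n-3$, so that $M=8$ and $L_v=4d_v+l_v$.

\smallskip
For $n=4$, straight stars with $(d_0,d_1)=(1,1)$, $(2,1)$, $(2,2)$ have loads
$(5,5)$, $(9,6)$, $(10,10)$. The first and the last list give (i), and the
second gives $\tau_{V_4}(3)\geq8+6=14$.

The upper bound in (ii) comes from the well-known rational quartic through three
points (compare \cite[\S6]{LP}). The diagonal $\Delta\cong\PP^1$ of $V_4$ spans
a $\PP^4$. Let $G=\mathrm{PGL}_2^{\,3}$ act on $V_4\subset\PP^{15}$ through the
last three factors. Since $\mathrm{PGL}_2$ is $3$-transitive on $\PP^1$, three
generic points of $V_4$ lie on $g\Delta$ for some $g\in G$. Hence
$\sigma_3(V_4)$ lies in the closure of $G\cdot\PP^4$, which has dimension at
most $9+4=13$.

\smallskip
For $n=5$, six straight stars distributed as $(2,2,1,1)$ have loads
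$(10,10,8,8)$, so $\tau_{V_5}(6)=32$. Five straight stars distributed as
$(2,1,1,1)$ have loads $(10,6,7,7)$, which $(*)$ turns into $(8,6,8,8)$. So
$\tau_{V_5}(5)=30$.

\smallskip
For $n=6$, Lemma \ref{ninestars} in the Appendix lists nine stars for which the
load is $7$ at $111$ and $8$ at every other vertex. So $\tau_{V_6}(9)=63$.
Adding a star with centre $111$ gives $\tau_{V_6}(10)=64$.

\smallskip
For $n\geq7$ we use induction on $n$, applying the Induction Lemma to $Y=V_m$,
where $m=n-2\geq5$ and $M=2^m$. Its numerical hypothesis holds for $m=5$ because
$8$ divides $32$, and for $m\geq6$ by Lemma \ref{inequality}.
\end{proof}

\section{Appendix}\label{appendix}

\begin{lem}\label{ninestars}
Let $k=m=3$, and let $h(000)=2$, $h(110)=-1$ and $h=0$ elsewhere. There are nine
stars for which $L_{111}=7$ and all the other loads are $8$.
\end{lem}

\begin{proof}
Take the stars in the table. For a star bent in direction $j$, the third column
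gives $\delta_{ij}(v)$ for the two indices $i\neq j$, in increasing order. The
leaves which have moved are underlined. The last column counts the occurrences
of $v$ as a leaf in the whole list.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
\text{centre } v & \text{star} & \delta_{ij}(v) & \text{leaves} & d_v & l_v\\ \hline
000 & \text{straight, twice} &  & 100,\ 010,\ 001 & 2 & 0\\
100 & j=2 & -1,\ 1  & \underline{010},\ 110,\ 101 & 1 & 4\\
010 & j=1 & -1,\ 1  & 110,\ \underline{100},\ 011 & 1 & 4\\
001 & j=1 & 0,\ -2  & 101,\ 011,\ \underline{100} & 1 & 4\\
110 & j=3 & -1,\ -1 & \underline{011},\ \underline{101},\ 111 & 1 & 4\\
101 & j=2 & 0,\ -1  & 001,\ 111,\ \underline{110} & 1 & 4\\
011 & \text{straight} & & 111,\ 001,\ 010 & 1 & 4\\
111 & \text{straight} & & 011,\ 101,\ 110 & 1 & 3
\end{array}
\]
The loads $L_v=4d_v+l_v$ are as stated.
\end{proof}

\begin{lem}\label{inequality}
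If $m\geq6$, then $\lfloor 2^m/(m+3)\rfloor\geq\lfloor(5m-1)/4\rfloor$.
\end{lem}

\begin{proof}
For $m=6$ both sides equal $7$. For $m\geq7$ we have $2^{m+2}\geq(m+3)(5m-1)$:
at $m=7$ this reads $512\geq340$, and from there on the right side less than
doubles at each step.
\end{proof}

\end{document}
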